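# The three-site interacting spin chain in a staggered field: exact block fidelity and Lifshitz transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fidelity between the reduced states of a block of $\ell$ unit cells in two ground states of the three-site interacting XX chain in a staggered field. The global fidelity of this chain vanishes throughout its gapless region. We show that the block fidelity equals $\exp[-R\ell^2+O(\ell)]$, and we obtain $R$ exactly in terms of logarithmic capacities. The associated susceptibility is finite inside the gapless phases. It diverges at both transitions, including the one from two to four Fermi points. This behavior holds for number-conserving free-fermion chains with any number of bands, and we derive its universal scaling function. We also show that the Loschmidt echo per cell is singular at both transitions.

## I. Introduction

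Overlaps of many-body states are attractive probes of quantum phase transitions because they require no order parameter. The two best known are the ground state fidelity [1] and the Loschmidt echo [2]. Both typically drop sharply near a critical point.

The XX chain with three-site interactions and a staggered field [3] is a notable exception. It has a gapped antiferromagnetic phase and two gapless phases, with two and four Fermi points. Divakaran [4] found that the fidelity is zero in both gapless phases, so it misses the Lifshitz transition between them. The echo showed no dip at either boundary, a feature examined further in Ref. [5].

The fidelity vanishes because one level crossing suffices to make two ground states orthogonal. A natural remedy is to compare reduced states [6], as was done for few-site subsystems in Ref. [7]. Parez [8] showed numerically that the fidelity of larger blocks detects the gapped-to-gapless transition of the ordinary XX chain.

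Rigorous results on large blocks come from state discrimination. Bunth, Maróti, Mosonyi and Zimborás [9] proved that different Fermi seas can be distinguished on $\ell$ sites with error at most $e^{-c\ell\ln\ell}$. Maróti-Zareczky and Mosonyi [10] extended this bound to multi-band chains, including the present one. These works do not determine the decay rate or its behavior at a transition.

In this paper we determine both. For the three-site chain we obtain the rate at any two fields of the same sign, Eq. (9). For a general free-fermion chain we obtain the susceptibility, Eq. (16), and the scaling function at a Lifshitz transition, Eqs. (17) and (18).

Section II describes the model. Section III treats the block fidelity and Section IV the Loschmidt echo. We conclude in Section V.

## II. Model

In terms of spin-1/2 operators, the Hamiltonian is

$$
H=-\sum_j\Big[S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+J_3\big(S^x_jS^x_{j+2}+S^y_jS^y_{j+2}\big)S^z_{j+1}+(-1)^jhS^z_j\Big],
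$$

with $J_3>0$. Translation by one site reverses $h$, so we take $h\ge0$.

The Jordan–Wigner transformation gives free fermions. Their one-particle Hamiltonian is a polynomial in a nearest-neighbor operator $X$:

$$
H_1=X+J_3\big(X^2-h^2-\tfrac12\big),\qquad (X\psi)_j=-\tfrac12(\psi_{j+1}+\psi_{j-1})-(-1)^jh\,\psi_j .
$$

Let $k\in[-\pi,\pi]$ be the momentum of the two-site cell. Then $X$ has eigenvalues $\pm w_k$, and the bands are

$$
E_\pm(k)=\tfrac{J_3}{2}\cos k\pm w_k,\qquad w_k=\sqrt{h^2+\cos^2(k/2)} .
$$

The eigenvectors have mixing angle $\theta_k/2$, where $\tan\theta_k=\cos(k/2)/h$ and $0\le\theta_k\le\pi/2$. A band vanishes when $\cos k$ equals one of

$$
c_\pm(h)=\frac{1\pm D}{J_3^2},\qquad D=\sqrt{1+2J_3^2+4J_3^2h^2}. \tag{1}
$$

Both bands are filled for $\cos k<c_-$ and both are empty for $\cos k>c_+$. In between, only the lower band is filled. With $h_1=J_3/2$ and $h_2=\sqrt{J_3^2/4-1}$, the phases are as follows [3,4].

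- For $h>h_1$ there are no Fermi points. This is the antiferromagnetic (AF) phase.
- Below $h_1$ a pocket of particles opens at $k=\pi$, giving two Fermi points. This is spin liquid I (SLI).
- If $J_3>2$, a pocket of holes opens at $k=0$ below $h_2$, giving four Fermi points. This is spin liquid II (SLII).

We work on the infinite chain. The ground state is the Gaussian state whose correlation matrix is the projection $P$ onto the negative spectrum of $H_1$.

## III. Fidelity

Let $\rho$ and $\rho'$ be the ground states at $h$ and $h'=h+\delta$, with $\delta>0$, reduced to $\ell$ consecutive cells. The block fidelity is

$$
F_\ell=\big\|\sqrt{\rho}\,\sqrt{\rho'}\big\|_1 ,
$$

which reduces to the usual overlap for pure states. Primes refer to the field $h'$. For a one-particle operator $O$, we write $O_\ell$ for its compression to the block.

### A. Reduction to two determinants

This step applies to any number-conserving free-fermion chain. Let $n$ be the number of modes in the block, and put

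$$
Y=P-P',\qquad Z=P+P'-1 .
$$

Let $Q_\pm$ project onto the eigenspaces $Y=\pm1$. These are the orbitals that are filled in one ground state and empty in the other.

We assume that the rest of the spectrum of $Y$ lies in $[-s,s]$ with $s<1$, and that $(1-Q_\pm)_\ell$ are invertible. Both assumptions are verified in each application below.

Comparing the trace and Hilbert–Schmidt norms in dimension $2^n$ gives

$$
\operatorname{Tr}\rho\rho'\le F_\ell^2\le2^n\operatorname{Tr}\rho\rho' . \tag{2}
$$

The reduced states are Gaussian, with correlation matrices $C=P_\ell$ and $C'=P'_\ell$ [11]. The standard trace formula for such states (see, e.g., Ref. [8]) reads

$$
\operatorname{Tr}\rho\rho'=\det[(1-C)(1-C')+CC']=\det\begin{pmatrix}1-C&C\\-C'&1-C'\end{pmatrix}.
$$

The second equality holds because $C$ commutes with $1-C$. Multiplying the block matrix on the left by $\begin{pmatrix}1&-1\\1&1\end{pmatrix}$ and taking a Schur complement, we get

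$$
2^n\operatorname{Tr}\rho\rho'=\det\begin{pmatrix}1-Y_\ell&Z_\ell\\-Z_\ell&1+Y_\ell\end{pmatrix}
=\det(1-Y_\ell)\det(1+Y_\ell)\det(1+V^\dagger V), \tag{3}
$$

where $V=(1-Y_\ell)^{-1/2}Z_\ell(1+Y_\ell)^{-1/2}$.

The inverses in $V$ can be exponentially large, but $V$ itself is bounded. Since $P$ and $P'$ are projections, $Y^2+Z^2=1$. Hence $\|Z\|\le1$, and $Z=\Pi Z\Pi$ with $\Pi=1-Q_+-Q_-$. The spectral assumption gives

$$
(1-s)\Pi\le(1-s)(1-Q_\pm)\le1\mp Y\le2(1-Q_\pm). \tag{4}
$$

For any vectors $f,g$ it follows that

$$
|\langle f,Zg\rangle|\le\|\Pi f\|\,\|\Pi g\|\le\frac{\langle f,(1-Y)f\rangle^{1/2}\langle g,(1+Y)g\rangle^{1/2}}{1-s}.
$$

Taking $f$ and $g$ in the block shows that $\|V\|\le1/(1-s)$. Equations (2)–(4) now yield

$$
2\ln F_\ell=\ln\det(1-Q_+)_\ell+\ln\det(1-Q_-)_\ell+O(n), \tag{5}
$$

where the implied constant depends only on $s$.

### B. Exact rate for the three-site chain

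As $h$ increases, $c_-$ decreases and $c_+$ increases. There are four cases to consider.

- For $c_-(h')<\cos k<c_-(h)$, we have $P=1$, and $Y$ projects onto the upper band of $X'$.
- For $c_+(h)<\cos k<c_+(h')$, we have $P=0$, and $-Y$ projects onto the lower band of $X'$.
- For $c_-(h)<\cos k<c_+(h)$, both projections have rank one, and $\|Y(k)\|=\sin(|\theta_k-\theta'_k|/2)\le1/\sqrt2$.
- For the remaining momenta, $Y(k)=0$.

Thus $s=1/\sqrt2$ is admissible, and $Q_\pm$ are spectral projections of $X'$.

Put $c(w)=2w^2-2h'^2-1$. The spectrum of $X'$ is $\mathcal S=\{w\in\mathbb R:|c(w)|\le1\}$. Discarding isolated points, define

$$
\begin{aligned}
\mathcal S_1&=\mathcal S\setminus\{w>0:\ c_-(h')<c(w)<c_-(h)\},\\
\mathcal S_2&=\mathcal S\setminus\{w<0:\ c_+(h)<c(w)<c_+(h')\}.
\end{aligned}\tag{6}
$$

Each set consists of at most three intervals. In terms of indicator functions,

$$
1-Q_+=\mathbf 1_{\mathcal S_1}(X'),\qquad 1-Q_-=\mathbf 1_{\mathcal S_2}(X').
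$$

Let $\mathcal T\subset\mathcal S$ be any finite union of closed intervals of positive length. We denote its logarithmic capacity by $\operatorname{cap}\mathcal T$ and its equilibrium measure by $\omega$ [12]. We claim that, on $n$ consecutive sites and for any $h'\ge0$,

$$
\ln\det\big[\mathbf 1_{\mathcal T}(X')\big]_{n\text{ sites}}=\frac{n^2}{2}\ln(2\operatorname{cap}\mathcal T)+O(n). \tag{7}
$$

The determinant cannot increase when sites are added, because $0\le\mathbf 1_{\mathcal T}(X')\le1$. It therefore suffices to treat the blocks $\{-L,\dots,L\}$, with $L=n/2+O(1)$.

Reflection about site $0$ commutes with $X'$ and splits the block into an even and an odd sector. In each sector $X'$ is a tridiagonal half-line matrix. Its hoppings have modulus $1/2$, except for the first even one, which has modulus $1/\sqrt2$.

In each sector, basis vector number $j$ is thus a degree-$j$ polynomial in $X'$ applied to the first basis vector. The leading coefficient $\kappa_j$ has modulus $2^j$ or $2^{j-1/2}$.

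The first basis vectors are $|0\rangle$ and $(|1\rangle-|{-1}\rangle)/\sqrt2$. By the Bloch decomposition, their spectral densities $\nu(w)$ on $\mathcal S$ are

$$
\frac{1-h'/w}{2\pi}\Big|\frac{dk}{dw}\Big|
\qquad\text{and}\qquad
\frac{(1+h'/w)(1-\cos k)}{2\pi}\Big|\frac{dk}{dw}\Big|,
$$

where $\cos k=c(w)$. Gram–Schmidt orthogonalization shows that the determinant of a sector is $\prod_j\kappa_j^2t_j$, with

$$
t_j=\min_{q\text{ monic of degree }j}\int_{\mathcal T}|q(w)|^2\,\nu(w)\,dw .
$$

We now show that, with positive constants independent of $j$,

$$
\text{const}\cdot(\operatorname{cap}\mathcal T)^{2j}\le t_j\le\text{const}\cdot(\operatorname{cap}\mathcal T)^{2j}. \tag{8}
$$

The upper bound follows from Widom's theorem [13]. It states that a finite union of intervals admits monic polynomials of every degree $j$ whose supremum norm is at most $\text{const}\cdot(\operatorname{cap}\mathcal T)^j$.

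For the lower bound, write $\omega'$ for the density of $\omega$. Jensen's inequality gives

$$
\int_{\mathcal T}|q|^2\nu\,dw\ge\exp\Big[2\int\ln|q|\,d\omega+\int\ln(\nu/\omega')\,d\omega\Big].
$$

The first integral is at least $j\ln\operatorname{cap}\mathcal T$, by Frostman's inequality $\int\ln|w-z|\,d\omega(w)\ge\ln\operatorname{cap}\mathcal T$ [12]. The second is finite, because $\nu$ and $\omega'$ are positive inside the intervals and behave as powers at their ends. This proves Eq. (8).

In particular, the determinants are nonzero. Each sector contributes $L^2\ln(2\operatorname{cap}\mathcal T)+O(L)$ to the logarithm, which proves Eq. (7).

Setting $n=2\ell$ in Eqs. (5) and (7) gives our first result. **For every $J_3>0$ and $0\le h<h'$,**

$$
\boxed{\ \ln F_\ell=-R\,\ell^2+O(\ell),\qquad R=-\ln(2\operatorname{cap}\mathcal S_1)-\ln(2\operatorname{cap}\mathcal S_2).\ } \tag{9}
$$

The set $\mathcal S$ is the preimage of $[-1,1]$ under $c(w)$, so $\operatorname{cap}\mathcal S=1/2$. Removing an interval strictly lowers the capacity. The first term of $R$ is therefore positive for $h<h_1$ and zero for $h\ge h_1$. The second is positive for $h<h_2$ and zero otherwise.

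Each term thus marks one transition. The capacity of disjoint intervals is analytic in their endpoints, so the first term is analytic at $h=h_2$ unless $h'=h_1$. It follows that $R$ is nonanalytic at both $h=h_1$ and $h=h_2$, for every fixed $\delta\ne h_1-h_2$.

### C. Removing the Bloch vectors

In a general chain, $Q_\pm$ need not be spectral projections of a tridiagonal matrix. We show next that their Bloch vectors do not matter at leading order when the two Fermi seas are close.

Fix distinct momenta $k_1,\dots,k_p$. Let $I_j\subset[k_j-\eta,k_j+\eta]$ be finite unions of intervals, and let $I$ be their union, of total length $|I|$. Let $\phi_j(k)\in\mathbb C^m$ be unit vectors for real $k$. Assume that they extend holomorphically, with a fixed bound, to complex discs of fixed radius around the $k_j$. Put

$$
Q_\phi(k)=\sum_j\mathbf 1_{I_j}(k)\,\phi_j(k)\phi_j(k)^\dagger .
$$

We claim that, for small enough $\eta$,

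$$
\ln\det(1-Q_\phi)_\ell=\sum_j\ln\det(1-\mathbf 1_{I_j})_\ell+O\Big(\ell+\frac{\ell^2|I|^2}{\ln(1/\eta)}\Big). \tag{10}
$$

The determinants on the right are scalar. The implied constant depends only on $m$, the $k_j$, and the fixed radius and bound.

The sum in Eq. (10) is itself a logarithmic determinant of the same type, with the constant basis vectors of $\mathbb C^p$ in place of the $\phi_j$. It therefore suffices to prove a one-sided comparison between any two families $\phi_j$ and $\psi_j$ on the same sets $I_j$. We identify vectors in the block with vector-valued polynomials of degree less than $\ell$ in $z=e^{ik}$.

*The smallest eigenvalue.* Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $(1-Q_\phi)_\ell$. We use the trigonometric Remez inequality [14]. If a real trigonometric polynomial of degree $d$ has modulus at most $1$ outside a set of measure $\sigma\le\pi/2$, then its modulus is at most $e^{4d\sigma}$ everywhere.

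For $f$ in the block, put $\alpha=\int_{I^c}|f|^2dk$. By Chebyshev's inequality, $|f|^2\le\alpha/|I|$ outside a set of measure at most $2|I|$. The Remez inequality then gives $\int|f|^2dk\le2\alpha e^{8\ell|I|}$. Since $1-Q_\phi\ge\mathbf 1_{I^c}$, we obtain

$$
\lambda_1\ge\tfrac12e^{-8\ell|I|}. \tag{11}
$$

*A polynomial map between the families.* Let $W(z)=\prod_j(z-e^{ik_j})$. Near $e^{ik_j}$, let $G(z)$ be the holomorphic continuation of $\psi_j\phi_j^\dagger$. Let $\Gamma$ consist of disjoint circles of fixed radius around these points. For an integer $r\ge1$, Hermite's interpolation formula

$$
M(z)=\frac1{2\pi i}\oint_\Gamma\frac{W(\zeta)^r-W(z)^r}{W(\zeta)^r\,(\zeta-z)}\,G(\zeta)\,d\zeta
$$

defines a matrix polynomial of degree less than $pr$. Inside $\Gamma$,

$$
G(z)-M(z)=\frac1{2\pi i}\oint_\Gamma\frac{W(z)^r}{W(\zeta)^r}\,\frac{G(\zeta)}{\zeta-z}\,d\zeta .
$$

Hence, for a fixed constant $B\ge1$,

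$$
\|M\|\le B^r\ \text{ on the unit circle},\qquad \|M-G\|\le(B\eta)^r\ \text{ on } I .
$$

Choose the least $r$ with $(B\eta)^{2r}\le\frac12e^{-8\ell|I|}$. Then $r=O\big(1+\ell|I|/\ln(1/\eta)\big)$.

The operator $U=\sum_j\mathbf 1_{I_j}\psi_j\phi_j^\dagger$ maps the range of $Q_\phi$ isometrically onto that of $Q_\psi$, and it vanishes on the complement. For a unit vector $f$ in the span of the first $i$ eigenvectors, Eq. (11) gives

$$
\|Mf-Uf\|\le B^r\|(1-Q_\phi)f\|+(B\eta)^r\le\epsilon_i,\qquad \epsilon_i:=2B^r\sqrt{\lambda_i}.
$$

*Comparison of eigenvalues.* Let $\tilde\lambda_i$ be the eigenvalues of $(1-Q_\psi)_{\ell+pr}$ in increasing order, padded with ones if necessary.

Suppose that $\epsilon_i\le1/4$. Then $\|Uf\|=\|Q_\phi f\|\ge3/4$, so $\|Mf\|\ge1/2$. Also $\|(1-Q_\psi)Mf\|\le\epsilon_i$. The min–max principle gives $\tilde\lambda_i\le4\epsilon_i^2$. If instead $\epsilon_i>1/4$, then $\tilde\lambda_i\le1<16\epsilon_i^2$. In both cases

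$$
\tilde\lambda_i\le64B^{2r}\lambda_i . \tag{12}
$$

Since $\operatorname{Tr}(Q_\phi)_\ell=\ell|I|/2\pi$, at most $\ell|I|/\pi$ of the $\lambda_i$ lie below $1/2$. We apply Eq. (12) to these indices. The other $\lambda_i$ contribute $O(\ell)$ to the logarithm, and every $\tilde\lambda_i$ is at most $1$. Therefore

$$
\ln\det(1-Q_\psi)_{\ell+pr}\le\ln\det(1-Q_\phi)_\ell+O(\ell+r\ell|I|).
$$

Removing the extra $pr$ cells divides the determinant on the left by that of a Schur complement of dimension $O(r)$. Its eigenvalues lie between $\frac12e^{-8(\ell+pr)|I|}$ and $1$, by Eq. (11). The logarithm thus changes by $O(\ell+r\ell|I|)$. Exchanging $\phi$ and $\psi$ completes the proof of Eq. (10).

### D. Susceptibility and scaling function

We first evaluate the scalar determinant for the set $I_{a,b}=\{a<|k-k_0|<b\}$. A gauge transformation sets $k_0=0$. Equation (7) at zero field then gives

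$$
\ln\det(1-\mathbf 1_{I_{a,b}})_\ell=-\gamma\,\ell^2+O(\ell),\qquad\gamma=-\tfrac12\ln(2\operatorname{cap}\mathcal T),
$$

with $\mathcal T=[-1,\cos b]\cup[\cos a,1]$. For $a=0$ the set $I_{a,b}$ is a single arc, and

$$
\gamma=-\ln\cos(b/2)=b^2/8+O(b^4). \tag{13}
$$

For $a>0$, consider the Green function

$$
g(k)=\int\ln|\cos k-w|\,d\omega(w)-\ln\operatorname{cap}\mathcal T .
$$

For $k\in[0,\pi]$ it vanishes outside $(a,b)$. Inside this interval it has the standard form [13]

$$
\frac{dg}{dk}=\frac{\cos k-\cos\xi}{\sqrt{(\cos a-\cos k)(\cos k-\cos b)}},
$$

where $\xi\in(a,b)$ is fixed by $g(a)=g(b)=0$.

The average of $\ln|\cos k-w|$ over $k\in[0,\pi]$ is $-\ln2$ for every $w\in[-1,1]$. Hence

$$
\gamma=\frac1{2\pi}\int_a^bg\,dk=-\frac1{2\pi}\int_a^bk\,\frac{dg}{dk}\,dk .
$$

Each difference of cosines equals half the corresponding difference of squares, up to a factor $1+O(b^2)$. Substitute $k^2=b^2(1-u\sin^2\varphi)$, with $u=1-a^2/b^2$. The condition on $\xi$ becomes $\xi^2=b^2\mathbf E(u)/\mathbf K(u)+O(b^4)$, where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with parameter $u$. The last integral becomes $(2\pi)^{-1}\int_0^{\pi/2}(k^2-\xi^2)\,d\varphi+O(b^4)$. Thus, uniformly in $0\le a<b$,

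$$
\gamma=\frac14\Big[\frac{a^2+b^2}{2}-b^2\,\frac{\mathbf E(u)}{\mathbf K(u)}\Big]+O(b^4). \tag{14}
$$

Now consider **any** number-conserving free-fermion chain whose Hermitian Bloch matrix is real analytic in $k$ and in a parameter $h$. Suppose that, at $h=h_0$, zero is an eigenvalue at only finitely many momenta $k_j$, and that it is simple at each of them. Let $\varepsilon_j(k,h)$ be the band through $k_j$. Take

$$
h=h_0-x\delta,\qquad h'=h+\delta,\qquad\delta\to0^+,
$$

with $x$ in a bounded set.

Away from the $k_j$, the spectrum is gapped at zero, so $Y(k)=O(\delta)$. Near $k_j$, let $\pi_j$ project onto the band $\varepsilon_j$, and let $\Pi_j$ project onto the bands below it. Both are analytic. Again $Y(k)=O(\delta)$, unless $\varepsilon_j$ changes sign between $h$ and $h'$.

On the set $I_j^+$ where $\varepsilon_j(k,h)<0<\varepsilon_j(k,h')$, we have

$$
Y=\pi_j(h)+\Pi_j(h)-\Pi_j(h')=\pi_j(h)+O(\delta).
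$$

This matrix has one simple eigenvalue near $1$, and its other eigenvalues are $O(\delta)$. The first eigenvalue is exactly $1$, because $\operatorname{rank}P>\operatorname{rank}P'$ forces the range of $P$ to meet the kernel of $P'$. Since that eigenvalue is isolated, its unit eigenvector can be chosen holomorphic and bounded in a disc independent of $\delta$. The same reasoning applies to $-Y$ on the set $I_j^-$ with the opposite signs.

Hence $Q_\pm$ have the form treated in Sec. III C, with $\eta\to0$ as $\delta\to0$. Equation (5) applies with $s=1/2$, and invertibility follows from Eq. (11). Writing $|I|$ for the total length of all the $I_j^\pm$, we obtain

$$
2\ln F_\ell=\sum_{j,\pm}\ln\det(1-\mathbf 1_{I_j^\pm})_\ell+O\Big(\ell+\frac{\ell^2|I|^2}{\ln(1/\eta)}\Big). \tag{15}
$$

For a general chain, let $R$ denote any limit point of $-\ell^{-2}\ln F_\ell$ as $\ell\to\infty$. The following two statements hold uniformly over these limit points and over bounded $x$.

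**Inside a phase.** Suppose that $\partial_k\varepsilon_j\ne0$ for all $j$. Each Fermi point then sweeps a single arc of length $|dk_j/dh|\,\delta+O(\delta^2)$. Equations (13) and (15) give

$$
\boxed{\ R=\tfrac12\chi\,\delta^2+o(\delta^2),\qquad \chi=\frac1{32}\sum_j\Big(\frac{dk_j}{dh}\Big)^2 .\ } \tag{16}
$$

We call $\chi$ the block fidelity susceptibility. It depends only on the motion of the Fermi points.

**At a Lifshitz transition.** Suppose that one of the bands has $\partial_k\varepsilon=0$, with $\partial_k^2\varepsilon\ne0$ and $\partial_h\varepsilon\ne0$, while the other Fermi points are regular. Orient $h$ so that the pocket exists for $h<h_0$, and put $A=2|\partial_h\varepsilon/\partial_k^2\varepsilon|$.

By Taylor expansion, the pocket has endpoints $k_j\pm\sqrt{A(h_0-h)}+O(h_0-h)$. Define

$$
a^2=A\delta\max(x-1,0),\qquad b^2=A\delta\max(x,0).
$$

The swept set lies between two sets of the form $I_{a',b'}$, with $a'-a$ and $b'-b$ of order $\delta$. The determinant is monotone in the set. The bracket in Eq. (14) is homogeneous of degree two and extends continuously to $0\le a\le b$. These shifts therefore change $\gamma$ by $o(\delta)$.

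The regular Fermi points contribute $O(\delta^2)$. Since $|I|^2=O(\delta)$, the error in Eq. (15) contributes $o(\delta)$ to $R$. We conclude that

$$
\boxed{\ R=\frac{A\delta}{8}\,\Phi\Big(\frac{h_0-h}{\delta}\Big)+o(\delta),\ } \tag{17}
$$

with the model-independent function

$$
\Phi(x)=\begin{cases}0,&x\le0,\\[2pt] x/2,&0\le x\le1,\\[2pt] x-\dfrac12-x\,\dfrac{\mathbf E(1/x)}{\mathbf K(1/x)},&x>1.\end{cases} \tag{18}
$$

For $x>1$, the quantity $\Phi+\frac12$ is the mean of $\sin^2\varphi$ on $[0,\pi/2]$ with weight $(1-x^{-1}\sin^2\varphi)^{-1/2}$. This mean decreases strictly with $x$. Hence $\Phi$ has a unique maximum, $\Phi(1)=1/2$.

The standard expansions of $\mathbf K$ and $\mathbf E$ give

$$
\tfrac12-\Phi(x)\sim\frac{2}{\ln[16/(x-1)]}\quad(x\to1^+),\qquad\Phi(x)\sim\frac1{16x}\quad(x\to\infty).
$$

The maximum is thus an inverse-logarithmic cusp, sharper than any power law.

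### E. The two transitions of the three-site chain

The present model satisfies the hypotheses of Sec. III D, because its two bands never vanish at the same momentum. Equation (1) gives $dc_\pm/dh=\pm4h/D$. Away from the critical fields, Eq. (16) becomes

$$
\chi(h)=\frac{h^2}{D^2}\sum_{\pm:\ |c_\pm|<1}\frac1{1-c_\pm^2}. \tag{19}
$$

At the two transitions $D(h_1)=J_3^2+1$ and $D(h_2)=J_3^2-1$. The pocket constants are

$$
A_1=\frac{8h_1}{J_3^2+1},\qquad A_2=\frac{8h_2}{J_3^2-1}.
$$

The susceptibility is zero in the AF phase and finite inside SLI and SLII. It diverges at **both** boundaries:

$$
\chi(h)\sim\frac{A_i}{64\,(h_i-h)}\qquad(h\to h_i^-,\ i=1,2).
$$

At small finite $\delta$, Eq. (17) resolves each divergence into a peak of $R$ at $h=h_i-\delta+o(\delta)$. The peak has height $A_i\delta/16+o(\delta)$, against a background of order $\delta^2$. For $J_3=4$, the value used in Ref. [4], the leading heights are $\delta/17$ at the AF–SLI boundary and $\sqrt3\,\delta/30$ at the SLI–SLII boundary. The block fidelity therefore has a sharp dip at the transition that the global fidelity misses.

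We close this section by relating these results to earlier work. The least error probability for distinguishing equally likely states $\rho$ and $\rho'$ lies between $F_\ell^2/4$ and $F_\ell/2$ [15]. For $h<h_1$, Eq. (9) therefore places it between $e^{-2R\ell^2+O(\ell)}$ and $e^{-R\ell^2+O(\ell)}$. This replaces the bound $e^{-c\ell\ln\ell}$ of Refs. [9,10] by the exact order of decay.

The scalar exponents in Eqs. (13) and (14) are classical. They are Widom's exponent for one arc and the two-interval gap exponent of the sine process [16]. What is new is the reduction of the fidelity of multi-band states to these quantities.

The coefficient in Eq. (16) agrees with conformal field theory. For states on a ring of length $N$ that differ by a chiral charge $\alpha$, the fidelity is $[\cos(\pi\ell/2N)]^{\alpha^2/2}$ [17]. With $\Delta k=2\pi\alpha/N$ and $\ell\ll N$, this is $\exp(-\ell^2\Delta k^2/64)$. That formula concerns low-lying states. Our derivation holds on the lattice, for Fermi seas that differ by a macroscopic number of orbitals.

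## IV. Loschmidt echo

Let $L(t)$ be the return probability of the ground state at $h$ under evolution with $H(h')$, on a ring of $N$ sites. Only singly occupied momenta contribute. Each gives a factor $1-\sin^2(\theta_k-\theta'_k)\sin^2(w'_kt)$ [4].

Since $\sin(\theta_k-\theta'_k)=\delta\cos(k/2)/(w_kw'_k)$, the decay rate per cell is

$$
\Lambda=-\lim_{N\to\infty}\frac2N\ln L(t)=\int_{c_-<\cos k<c_+}f(k)\,\frac{dk}{2\pi},
$$

where

$$
f(k)=-\ln\Big[1-\frac{\delta^2\cos^2(k/2)\sin^2(w'_kt)}{w_k^2\,w_k'^2}\Big].
$$

For fixed $\delta>0$ and $t$, the function $f$ is analytic in $k$ and in $h>0$. It is independent of $J_3$, as observed in Ref. [4]. The integration domain, however, excludes the pockets.

Just below $h_i$, the new pocket has half-width $\sqrt{A_i(h_i-h)}\,[1+O(h_i-h)]$. The integral of $f$ over that pocket must be subtracted from a function that is analytic at $h_i$.

- At the SLI–SLII boundary the pocket is centered at $k=0$. The singular part of $\Lambda$ is

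$$
-\frac{f(0)}{\pi}\sqrt{A_2}\,(h_2-h)^{1/2}+O\big((h_2-h)^{3/2}\big).
$$

- At the AF–SLI boundary it is centered at $k=\pi$. There $f=\delta^2\sin^2(h't)(k-\pi)^2/(4h^2h'^2)+O((k-\pi)^4)$, so the singular part is

$$
-\frac{\delta^2\sin^2(h't)}{12\pi h^2h'^2}\,A_1^{3/2}(h_1-h)^{3/2}+O\big((h_1-h)^{5/2}\big).
$$

The leading coefficients vanish only at the discrete times when $\sin(t\sqrt{1+h'^2})=0$ or $\sin(h't)=0$, respectively. At all other times, $\partial_h\Lambda$ diverges at $h_2$ and $\partial_h^2\Lambda$ diverges at $h_1$.

These singular terms lower the decay rate on the pocket side and produce no dip in $L$. This is consistent with the curves of Ref. [4], although the echo does carry a signature of both transitions.

## V. Conclusions

The fidelity of a large block recovers the full phase diagram of the three-site interacting chain. In the gapless region its logarithm is quadratic in the block length, with the exact coefficient (9). The susceptibility (19) diverges as the inverse distance to either boundary. The Loschmidt echo has weaker singularities, with exponents $3/2$ and $1/2$.

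The susceptibility (16) and the scaling function (18) apply to every analytic number-conserving free-fermion chain with simple zero modes and a nondegenerate band edge. In all these results the chain is made infinite first, then the block is made large, and $\delta\to0$ is taken last. We have not treated interacting fermions, and we have fixed the exponent of the discrimination error only to within a factor of two.
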